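\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}

\begin{document}
\title[A short proof for $\alpha$-Herglotz wave functions]{A short proof of the characterization of $\alpha$-Herglotz wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barcel\'o, Folch-Gabayet, Luque, P\'erez-Esteva and Vilela characterized, by a weighted $L^2$ norm, the entire solutions of the Helmholtz equation that are Fourier extensions of elements of $H^\alpha(\Sp)$, $\alpha\in\R$. Their argument is a reduction to the previously known case $\alpha=0$. We prove the whole theorem, that case included, by differentiating one explicit function of one variable. The proof has no case distinctions and takes no large order estimate or tabulated integral of Bessel functions as input. The same computation also leads to their second characterization, of Hartman--Wilcox type.
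\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $d\ge2$. The Fourier extension of a distribution $f$ on the unit sphere $\Sp$ is the smooth function
\[
\E f(x):=\langle f,e^{-ix\cdot(\cdot)}\rangle,\qquad x\in\R^d .
\]
It solves the Helmholtz equation $\Delta u+u=0$ in all of $\R^d$. Such solutions will be called \emph{entire solutions}, and those of the form $\E\phi$ with $\phi\in L^2(\Sp)$ are the \emph{Herglotz wave functions}.

Hartman and Wilcox \cite{HW} identified the Herglotz wave functions among the entire solutions by the finiteness of
\[
\|u\|_A^2:=\sup_{R>0}\frac1R\int_{|x|<R}|u(x)|^2\,dx .
\]
A second criterion is that $u$ and its spherical gradient be square integrable against $\langle x\rangle^{-3}$, where $\langle x\rangle:=(1+|x|^2)^{1/2}$. It is due to \'Alvarez, Folch-Gabayet and P\'erez-Esteva \cite{AFP} in the plane, and to P\'erez-Esteva and Valenzuela-D\'iaz \cite{PEVD} in higher dimensions. Barcel\'o, Folch-Gabayet, Luque, P\'erez-Esteva and Vilela \cite{BFLPV} carried both criteria over to the Sobolev scale.

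\begin{definition}
For $\alpha\in\R$, set $\mathcal W^\alpha(\R^d):=\E\big(H^\alpha(\Sp)\big)$. The elements of this space are the \emph{$\alpha$-Herglotz wave functions}.
\end{definition}

An operator on the sphere will always act on a function $u(r\theta)$ in $\R^d$ through the variable $\theta$. With $\Delta_S$ denoting the Laplace--Beltrami operator, put
\[
\calL^\alpha:=\big(I+(-\Delta_S)^{1/2}\big)^\alpha,
\qquad
\|u\|_\alpha^2:=\int_{\R^d}|\calL^{\alpha+1}u(x)|^2\,\frac{dx}{\langle x\rangle^3}.
\]
Our main object is a short proof of the following result.

\begin{theorem}[{\cite[Theorem 1.2]{BFLPV}}]\label{main}
Let $\alpha\in\R$. For an entire solution $u$ the following are equivalent:
\begin{enumerate}
\item[(a)] $u\in\mathcal W^\alpha(\R^d)$;
\item[(b)] $\calL^\alpha u$ is a Herglotz wave function;
\item[(c)] $\|u\|_\alpha<\infty$.
\end{enumerate}
In addition, $\|\E\phi\|_\alpha\sim\|\phi\|_{H^\alpha(\Sp)}$, with constants depending only on $d$. In particular, $\E:H^\alpha(\Sp)\to(\mathcal W^\alpha(\R^d),\|\cdot\|_\alpha)$ is a topological isomorphism.
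\end{theorem}

In \cite{BFLPV} this theorem is deduced from the case $\alpha=0$, which is quoted from \cite{AFP,PEVD} and contains all the difficulty. After separating variables, that difficulty is the estimate
\begin{equation}\label{core}
\int_0^\infty J_\mu(r)^2\,\frac{r\,dr}{(1+r^2)^{3/2}}\sim\frac1{1+\mu^2},
\qquad\text{uniformly in }\mu\ge0 .
\end{equation}
One way of handling this integral is to cut it at $r=1$, $\mu/4$ and $2\mu$, and to use a different uniform Bessel estimate on each piece, as in the Appendix of \cite{BFLPV}. A shorter way starts from the Weber--Schafheitlin formula \cite[\S13.41]{W}
\begin{equation}\label{WS}
\int_0^\infty J_\mu(r)^2\,\frac{dr}{r^2}=\frac1{\pi(\mu^2-1/4)},\qquad\mu>1/2 .
\end{equation}
Besides a proof of \eqref{WS}, one then needs a large order estimate near $r=0$ in order to change the weight, and a separate argument for small $\mu$. For the homogeneous weights $|x|^{-b}$, $1<b<d$, closely related two-sided estimates were proved by Fang and Wang \cite{FW} and, with optimal constants, by Bez and Sugimoto \cite{BS}.

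We replace these steps by a single one. Up to a factor comparable to $1+\mu^2$, the integrand of \eqref{core} is the derivative of an explicit function which goes from $0$ to $2/\pi$. This gives both bounds at once, for every $\mu\ge0$.

The device is classical. It is the radial form of the multiplier method of Morawetz \cite{M}, which Perthame and Vega \cite{PV} applied to the Helmholtz equation, and for power multipliers it is Schafheitlin's reduction formula \cite[\S5.14]{W}. Our multiplier is the derivative of $(R^2+r^2)^{1/2}$, a standard choice in local smoothing estimates (see \cite{T}). The idea of evaluating the term at infinity, so as to get lower bounds too, appears in the work of Vega and Visciglia \cite{VV} on the Schr\"odinger equation. What is added here is the observation that this multiplier produces exactly the weight of Theorem \ref{main}, times an almost constant factor.

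Letting the parameter $R$ vary, we also recover the second characterization of \cite{BFLPV}, which is based on $\|\cdot\|_A$. For positive smoothness it involves the square functions of Barcel\'o, Luque and P\'erez-Esteva \cite{BLP}, modelled on those of \cite{AMV}.

\begin{definition}
For $0<t\le\pi$, let $A_tf(\theta)$ be the mean of $f$ over the cap $C(\theta,t):=\{\eta\in\Sp:\theta\cdot\eta\ge\cos t\}$, and let $c_k(t)$ be the mean of $|\theta-\eta|^{2k}$ over $\eta\in C(\theta,t)$. For $\alpha>0$ and $n:=\lfloor\alpha/2\rfloor$, set
\[
S_\alpha(f,g_1,\dots,g_n)^2:=\int_0^\pi\Big|A_tf-f-\sum_{k=1}^nc_k(t)g_k\Big|^2\frac{dt}{t^{2\alpha+1}},
\]
where $g_n$ is replaced by $A_tg_n$ if $\alpha=2n$. For $\alpha<2$ there are no $g_k$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorems 1.5 and 1.7]{BFLPV}}]\label{positive}
Let $\alpha>0$ and $n=\lfloor\alpha/2\rfloor$. An entire solution $u$ lies in $\mathcal W^\alpha(\R^d)$ exactly when $\|S_\alpha(u,v_1,\dots,v_n)\|_A<\infty$ for some Herglotz wave functions $v_1,\dots,v_n$. In that case, if $u=\E\phi$ and $\pi_n$ is the orthogonal projection onto the spherical harmonics of degree at most $n$,
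\[
\|S_\alpha(u,v_1,\dots,v_n)\|_A+\|\pi_n\phi\|_{L^2(\Sp)}\sim_\alpha\|\phi\|_{H^\alpha(\Sp)} .
\]
\end{theorem}

\begin{remark}
The term with $\pi_n\phi$ does not appear in \cite{BFLPV}. A correction of this kind is necessary, since $S_\alpha(u,0,\dots,0)=0$ for the radial solution $u=\E1$.
\end{remark}

For negative smoothness the relevant operators are
\[
\calK_\alpha f(\xi):=\frac1{|\Sp|}\int_{\Sp}\int_0^1\frac{(1-s)^\alpha(1+s)}{|s\xi-\eta|^d}\,ds\,f(\eta)\,d\sigma(\eta),\qquad\alpha>0,
\]
where $d\sigma$ is the surface measure.

\begin{theorem}[{\cite[Theorem 1.8]{BFLPV}}]\label{negative}
Let $\alpha>0$ and let $u$ be an entire solution. The following are equivalent: $u\in\mathcal W^{-\alpha}(\R^d)$; $\calK_\alpha u$ is a Herglotz wave function; $\|\calK_\alpha u\|_A<\infty$. In addition, $\|\calK_\alpha\E\phi\|_A\sim_\alpha\|\phi\|_{H^{-\alpha}(\Sp)}$.
\end{theorem}

None of the characterizations in \cite{HW,AFP,PEVD,BLP,BFLPV} is assumed. The standard facts needed for Theorem \ref{main} are listed next. Section \ref{proofs} opens with the complete proof of that theorem and then treats the other two. The Appendix contains a lemma on cap averages, which only Theorem \ref{positive} uses.

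\subsection{Preliminary notions and notation}
For $X,Y\in[0,\infty]$, $X\lesssim Y$ means $X\le CY$ with $C=C(d)$, and $X\sim Y$ means $X\lesssim Y\lesssim X$. A subscript indicates a further dependence of the constants.

Let $\{Y_\ell^j\}$ be an orthonormal basis of $L^2(\Sp)$ made of real spherical harmonics, with $Y_\ell^j$ of degree $\ell$, so that $-\Delta_SY_\ell^j=\ell(\ell+d-2)Y_\ell^j$. Put
\[
\widehat f_{\ell j}:=\langle f,Y_\ell^j\rangle,\qquad
\lambda_\ell:=1+\sqrt{\ell(\ell+d-2)},\qquad
\mu(\ell):=\ell+\frac{d-2}2,
\]
and note that $\lambda_\ell^2\sim1+\mu(\ell)^2$. The operator $\calL^\alpha$ multiplies $\widehat f_{\ell j}$ by $\lambda_\ell^\alpha$, and
\[
\|f\|_{H^\alpha(\Sp)}^2:=\sum_{\ell,j}\lambda_\ell^{2\alpha}|\widehat f_{\ell j}|^2 .
\]
Any sequence for which this sum is finite is the coefficient sequence of a unique element of $H^\alpha(\Sp)$.

We need three textbook properties of the Bessel function of a \emph{fixed} order $\mu\ge0$ (see \cite[\S\S10.2, 10.7, 10.17]{DLMF}). Write $w(r):=\sqrt r\,J_\mu(r)$.
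\begin{enumerate}
\item[(B1)] $w''+Qw=0$, where $Q(r):=1-(\mu^2-\frac14)r^{-2}$.
\item[(B2)] $r^{-\mu}J_\mu(r)$ is an even entire function that does not vanish at $0$. The only solutions of Bessel's equation which are bounded near $0$ are the multiples of $J_\mu$.
\item[(B3)] As $r\to\infty$, with $\delta=(2\mu+1)\pi/4$,
\[
w(r)=\sqrt{2/\pi}\,\cos(r-\delta)+o(1),\qquad w'(r)=-\sqrt{2/\pi}\,\sin(r-\delta)+o(1).
\]
\end{enumerate}
We also use the Funk--Hecke formula for plane waves (see \cite[Chapter IV]{SW}):
\begin{equation}\label{FH}
\E Y_\ell^j(r\theta)=b_\ell(r)Y_\ell^j(\theta),\qquad
b_\ell(r):=(2\pi)^{d/2}(-i)^\ell\,r^{1-d/2}J_{\mu(\ell)}(r).
\end{equation}

For a function $u$ on $\R^d$ that is continuous on each sphere centred at $0$, let $u_{\ell j}(r):=\int_{\Sp}u(r\theta)Y_\ell^j(\theta)\,d\sigma(\theta)$, $r\ge0$. These functions determine $u$. Integrating under the duality bracket, \eqref{FH} gives $(\E f)_{\ell j}=\widehat f_{\ell j}b_\ell$ for every distribution $f$. Hence
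\begin{equation}\label{criterion}
u=\E f\quad\Longleftrightarrow\quad u_{\ell j}=\widehat f_{\ell j}\,b_\ell\ \text{ for all }\ell,j .
\end{equation}
If $u$ is an entire solution, it is smooth, and the Helmholtz equation in polar coordinates shows that $r^{d/2-1}u_{\ell j}(r)$ solves Bessel's equation of order $\mu(\ell)$. This function is bounded near $0$, so by (B2) there are unique numbers $a_{\ell j}$, the \emph{coefficients of $u$}, such that
\begin{equation}\label{coefficients}
u_{\ell j}=a_{\ell j}\,b_\ell .
\end{equation}

\section{Proofs}\label{proofs}

The three theorems rest on the following lemma.

\begin{lemma}\label{key}
For all $\mu\ge0$ and $R>1$,
\[
\frac1{\mu^2+R^2+1}\le\pi\int_0^\infty J_\mu(r)^2\,\frac{r\,dr}{(R^2+r^2)^{3/2}}\le\frac1{\mu^2+R^2-1}.
\]
\end{lemma}

\begin{proof}
Let $\rho:=(R^2+r^2)^{1/2}$ and $p:=r/\rho$. With $w$ and $Q$ as in (B1), define
\[
F:=p\,\big((w')^2+Qw^2\big)-p'ww'+\tfrac12p''w^2 .
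\]
When we differentiate and use $w''=-Qw$, the terms in $(w')^2$ and $ww'$ cancel:
\[
F'=\big(2p'Q+pQ'+\tfrac12p'''\big)\,w^2 .
\]
Here $p'=R^2/\rho^3$ and $p''=-3R^2r/\rho^5$. Writing $s:=R^2/\rho^2\in(0,1]$, we get
\[
2p'Q+pQ'=\frac{2(R^2+\mu^2-\frac14)}{\rho^3},\qquad p'''=\frac{12s-15s^2}{\rho^3}.
\]
Therefore
\[
F'=2\,(\mu^2+R^2+q)\,\frac{w^2}{\rho^3},\qquad
q:=-\tfrac14+3s-\tfrac{15}4s^2=\tfrac7{20}-\tfrac{15}4\big(s-\tfrac25\big)^2,
\]
and the last expression shows that $|q|\le1$.

As $r\to\infty$ we have $p,Q\to1$ and $p',p''\to0$, so $F\to2/\pi$ by (B3). As $r\to0$, put $\kappa:=\mu+\frac12$, so that $Q=1-\kappa(\kappa-1)r^{-2}$. By (B2), up to factors $1+O(r^2)$, the functions $w,w',p,p'$ equal $cr^\kappa$, $c\kappa r^{\kappa-1}$, $r/R$, $1/R$ for a constant $c$. Also $p''=O(r)$. Thus
\[
F=\frac{c^2}R\,r^{2\mu}\big(\kappa^2-\kappa(\kappa-1)-\kappa+O(r^2)\big)=O(r^{2\mu+2})\longrightarrow0 .
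\]
Integrating $F'$ over $(0,\infty)$ now gives
\begin{equation}\label{identity}
\int_0^\infty(\mu^2+R^2+q)\,J_\mu(r)^2\,\frac{r\,dr}{(R^2+r^2)^{3/2}}=\frac1\pi,
\end{equation}
and the lemma follows from $|q|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $4+r^2\sim1+r^2$, Lemma \ref{key} with $R=2$ gives \eqref{core}. Let $a_{\ell j}$ be the coefficients of $u$. By \eqref{coefficients}, Parseval's identity on each sphere, Tonelli's theorem and \eqref{core},
\begin{equation}\label{norm}
\|u\|_\alpha^2=(2\pi)^d\sum_{\ell,j}\lambda_\ell^{2\alpha+2}|a_{\ell j}|^2\int_0^\infty\frac{J_{\mu(\ell)}(r)^2\,r\,dr}{(1+r^2)^{3/2}}
\sim\sum_{\ell,j}\lambda_\ell^{2\alpha}|a_{\ell j}|^2,
\end{equation}
whether these quantities are finite or not.

The last sum is finite exactly when $a_{\ell j}=\widehat\phi_{\ell j}$ for some $\phi\in H^\alpha(\Sp)$, which by \eqref{criterion} means that $u=\E\phi$. It is also finite exactly when $\lambda_\ell^\alpha a_{\ell j}=\widehat\psi_{\ell j}$ for some $\psi\in L^2(\Sp)$, which by \eqref{criterion} means that $\calL^\alpha u=\E\psi$. So (a), (b) and (c) are equivalent. For $u=\E\phi$, \eqref{norm} reads $\|\E\phi\|_\alpha\sim\|\phi\|_{H^\alpha(\Sp)}$. Hence $\E$, which is onto $\mathcal W^\alpha(\R^d)$ by definition, is a topological isomorphism.
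\end{proof}

The rest of the paper concerns the second characterization. We first extract from Lemma \ref{key} a form of the Hartman--Wilcox theorem. As usual, $0\cdot\infty=0$.

\begin{lemma}\label{HWlemma}
Let $G$ be measurable on $\R^d$, and suppose that there are $\Gamma_{\ell j}\in[0,\infty]$ with
\[
\int_{\Sp}|G(r\theta)|^2\,d\sigma(\theta)=\sum_{\ell,j}\Gamma_{\ell j}\,|b_\ell(r)|^2,\qquad r>0 .
\]
Then $\|G\|_A^2\sim\sum_{\ell,j}\Gamma_{\ell j}$.
\end{lemma}

\begin{proof}
We have
\[
\frac1R\int_{|x|<R}|G|^2\,dx=(2\pi)^d\sum_{\ell,j}\Gamma_{\ell j}B_\ell(R),\qquad
B_\ell(R):=\frac1R\int_0^RJ_{\mu(\ell)}(r)^2\,r\,dr .
\]
For $R\ge2$, Lemma \ref{key} gives $B_\ell(R)\le2^{3/2}R^2/(\pi(R^2-1))\le2$. For $R<2$, the bound $|J_\mu|\le1$ \cite[10.14.1]{DLMF} gives $B_\ell(R)\le1$. This proves the upper estimate. By (B3), $B_\ell(R)\to1/\pi$ as $R\to\infty$ for each $\ell$, and Fatou's lemma yields the lower one.
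\end{proof}

For Theorem \ref{positive} we follow \cite{BLP} in viewing $A_t$ as a multiplier and subtracting a Taylor polynomial from it. Let $P_\ell$ be the Legendre polynomial of degree $\ell$ in $d$ dimensions, so that $P_\ell(\theta\cdot\eta)$ is a spherical harmonic of degree $\ell$ in $\eta$, and $|P_\ell|\le P_\ell(1)=1$ on $[-1,1]$. By the Funk--Hecke theorem, $A_t$ multiplies $\widehat f_{\ell j}$ by the mean $m_\ell(t)$ of $P_\ell(\theta\cdot\eta)$ over $\eta\in C(\theta,t)$; see \cite[Chapter 2]{AH}. With $h:=(d-1)/2$ one has $P_\ell(\theta\cdot\eta)={}_2F_1(-\ell,\ell+d-2;h;|\theta-\eta|^2/4)$ \cite[\S18.5]{DLMF}. Consequently
\begin{equation}\label{series}
m_\ell(t)=\sum_{k\ge0}\gamma_{k,\ell}\,c_k(t),
\end{equation}
where
\[
\gamma_{k,\ell}:=\frac{(-1/4)^k\,\Pi_{k,\ell}}{k!\,h(h+1)\cdots(h+k-1)},\qquad
\Pi_{k,\ell}:=\prod_{i=0}^{k-1}(\ell-i)(\ell+d-2+i).
\]
The factors of $\Pi_{k,\ell}$ decrease with $i$, and $\Pi_{k,\ell}=0$ for $k>\ell$. Thus
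\begin{equation}\label{gamma}
0\le\Pi_{k,\ell}\le\lambda_\ell^{2k},\qquad|\gamma_{k,\ell}|\le\lambda_\ell^{2k}/k! .
\end{equation}
Geodesic polar coordinates on the cap show that
\begin{equation}\label{ck}
0\le c_k(t)\le t^{2k},\qquad\lim_{t\to0}\frac{c_k(t)}{t^{2k}}=\frac h{h+k}.
\end{equation}

The next lemma is a version of the multiplier estimates of \cite{BLP}. Its proof is in the Appendix.

\begin{lemma}\label{cap}
Let $\alpha>0$, $n=\lfloor\alpha/2\rfloor$ and $D_\ell(t):=m_\ell(t)-\sum_{k=0}^n\gamma_{k,\ell}c_k(t)$, where $c_n$ is replaced by $m_\ell c_n$ if $\alpha=2n$. Then
\[
N_\ell:=\int_0^\pi|D_\ell(t)|^2\frac{dt}{t^{2\alpha+1}}
\]
satisfies $N_\ell\lesssim_\alpha\lambda_\ell^{2\alpha}$ for all $\ell$, and $N_\ell\sim_\alpha\lambda_\ell^{2\alpha}$ for $\ell>n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $u,v_1,\dots,v_n$ be entire solutions, with coefficients $a_{\ell j},a^{(1)}_{\ell j},\dots,a^{(n)}_{\ell j}$, and let $G:=S_\alpha(u,v_1,\dots,v_n)$. By Parseval's identity and Tonelli's theorem, Lemma \ref{HWlemma} applies with
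\[
\Gamma_{\ell j}=\int_0^\pi\Big|a_{\ell j}D_\ell(t)+\sum_{k=1}^n\big(\gamma_{k,\ell}a_{\ell j}-a^{(k)}_{\ell j}\big)c_k(t)\Big|^2\frac{dt}{t^{2\alpha+1}},
\]
again with $m_\ell c_n$ in place of $c_n$ if $\alpha=2n$. Suppose that one of the differences in parentheses is nonzero, and let $k$ be the first index where this happens. By \eqref{ck} and $m_\ell(0^+)=1$, the inner sum has exact order $t^{2k}$ as $t\to0$. Since $2k\le\alpha$ and $N_\ell<\infty$, this makes $\Gamma_{\ell j}$ infinite. Hence $\|G\|_A<\infty$ forces
\begin{equation}\label{forced}
a^{(k)}_{\ell j}=\gamma_{k,\ell}\,a_{\ell j}\qquad\text{for all }k,\ell,j .
\end{equation}
Whenever \eqref{forced} holds we have $\Gamma_{\ell j}=N_\ell|a_{\ell j}|^2$, so Lemmas \ref{HWlemma} and \ref{cap} give
\begin{equation}\label{square}
\|G\|_A^2+\sum_{\ell\le n}\sum_j|a_{\ell j}|^2\sim_\alpha\sum_{\ell,j}\lambda_\ell^{2\alpha}|a_{\ell j}|^2 .
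\end{equation}
In view of \eqref{criterion}, $\|G\|_A<\infty$ therefore implies $u\in\mathcal W^\alpha(\R^d)$, with the stated equivalence of norms.

Conversely, let $u\in\mathcal W^\alpha(\R^d)$. By \eqref{gamma}, $|\gamma_{k,\ell}|\le\lambda_\ell^\alpha$ for $k\le n$, so the sequences defined by \eqref{forced} are square summable. They are the coefficients of Herglotz wave functions $v_k$, and for these \eqref{square} gives $\|G\|_A<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
As observed in \cite{BFLPV}, $\calK_\alpha=\int_0^1(1-s)^{\alpha-1}\mathcal P_s\,ds$, where $\mathcal P_s$ is the Poisson integral, with kernel $|\Sp|^{-1}(1-s^2)|s\xi-\eta|^{-d}$. Fubini's theorem applies because this kernel is positive and has mass one. Since $\mathcal P_s$ multiplies $\widehat f_{\ell j}$ by $s^\ell$, the operator $\calK_\alpha$ multiplies it by
\[
\beta_\ell:=\int_0^1(1-s)^{\alpha-1}s^\ell\,ds=\frac{\Gamma(\alpha)\,\ell!}{\Gamma(\ell+1+\alpha)}\sim_\alpha\lambda_\ell^{-\alpha}.
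\]
Thus $(\calK_\alpha u)_{\ell j}=\beta_\ell a_{\ell j}b_\ell$, and Lemma \ref{HWlemma} gives
\[
\|\calK_\alpha u\|_A^2\sim\sum_{\ell,j}|\beta_\ell a_{\ell j}|^2\sim_\alpha\sum_{\ell,j}\lambda_\ell^{-2\alpha}|a_{\ell j}|^2 .
\]
By \eqref{criterion}, the first sum is finite exactly when $\calK_\alpha u$ is a Herglotz wave function. The second is finite exactly when $u=\E\phi$ with $\phi\in H^{-\alpha}(\Sp)$, and it then equals $\|\phi\|^2_{H^{-\alpha}(\Sp)}$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{cap}]
Constants may depend on $d$ and $\alpha$, but not on $\ell$. Put $\tau:=\lambda_\ell t\ge t$, and let $\varepsilon:=1$ if $\alpha=2n$ and $\varepsilon:=0$ otherwise. Since
\[
N_\ell=\lambda_\ell^{2\alpha}\int_0^{\pi\lambda_\ell}|D_\ell(\tau/\lambda_\ell)|^2\frac{d\tau}{\tau^{2\alpha+1}}
\qquad\text{and}\qquad 2n-\varepsilon<\alpha<2n+2,
\]
the lemma follows from these three bounds:
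\begin{enumerate}
\item[(i)] $|D_\ell(t)|\lesssim\tau^{2n+2}$ if $\tau\le1$;
\item[(ii)] $|D_\ell(t)|\gtrsim\tau^{2n+2}$ if $\ell>n$ and $\tau\le\tau_0$, where $\tau_0=\tau_0(d,\alpha)\in(0,1]$;
\item[(iii)] $|D_\ell(t)|\lesssim\tau^{2n-\varepsilon}$ if $\tau\ge1$.
\end{enumerate}

By \eqref{gamma} and \eqref{ck}, the $k$th term of \eqref{series} has modulus at most $\tau^{2k}/k!$. Hence, for $\tau\le1$,
\begin{align*}
D_\ell&=\sum_{k>n}\gamma_{k,\ell}c_k+\varepsilon(1-m_\ell)\gamma_{n,\ell}c_n\\
&=\gamma_{n+1,\ell}c_{n+1}-\varepsilon\gamma_{1,\ell}\gamma_{n,\ell}c_1c_n+O(\tau^{2n+4}),
\end{align*}
which proves (i).

Set $e_k:=(-1/4)^k/\big(k!\,(h+1)\cdots(h+k)\big)$. Inserting the limits \eqref{ck} in the last formula, we find that
\[
D_\ell(t)=\big(e_{n+1}\Pi_{n+1,\ell}-\varepsilon e_1e_n\Pi_{1,\ell}\Pi_{n,\ell}\big)\,t^{2n+2}+o(\tau^{2n+2})
\]
as $\tau\to0$, uniformly in $\ell$. If $\varepsilon=1$, then $n\ge1$, so $|e_1e_n|\ge2|e_{n+1}|$; moreover $\Pi_{1,\ell}\Pi_{n,\ell}\ge\Pi_{n+1,\ell}$. For either value of $\varepsilon$, the coefficient of $t^{2n+2}$ therefore has modulus at least $|e_{n+1}|\Pi_{n+1,\ell}$. As $\Pi_{n+1,\ell}\gtrsim\lambda_\ell^{2n+2}$ for $\ell>n$, we obtain (ii).

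If $\varepsilon=0$, (iii) follows from $|m_\ell|\le1$ and $|\gamma_{k,\ell}c_k|\le\tau^{2k}$. If $\varepsilon=1$, we need in addition that $|m_\ell(t)|\lesssim1/\tau$. This is trivial for $\ell=0$, since then $\tau\le\pi$. For $\ell\ge1$, Green's formula on the cap gives
\[
\ell(\ell+d-2)\,m_\ell(t)=-\frac{(\sin t)^{d-2}}{\int_0^t(\sin y)^{d-2}\,dy}\;\frac d{dt}P_\ell(\cos t).
\]
The fraction is $O(1/t)$, and the derivative has modulus at most $\ell$ by Bernstein's inequality for trigonometric polynomials. Hence $|m_\ell(t)|\lesssim1/(\ell t)\lesssim1/\tau$.
\end{proof}

\end{document}
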